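\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\Orth}{\mathrm O}
\newcommand{\En}{\mathrm{En}}

\begin{document}

\title{Moduli of polarized Enriques surfaces --\\ the $87$ groups without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each moduli space of numerically polarized Enriques surfaces is open in an arithmetic quotient of a type IV domain. Dutour Sikiri\'c and Hulek found by computer that the arithmetic groups involved fall into $87$ conjugacy classes. We give a short proof of their theorem which can be checked by hand. We show that two polarizations have conjugate groups exactly when the root systems orthogonal to them are isomorphic. These root systems are then counted by means of partitions.
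\end{abstract}

\section{Introduction}\label{sec:intro}

The numerical classes of divisors on a complex Enriques surface form the lattice
\[
L=U+E_8(-1),
\]
which is even, unimodular and of signature $(1,9)$. By a {\em polarization} we shall mean a primitive vector $h\in L$ with $h^2>0$. Gritsenko and Hulek \cite{GH} identified the moduli space of Enriques surfaces numerically polarized by $h$ with an open subset of a modular variety
\[
\cM_{\En,h}=\Gamma_h^+\backslash\cD_N .
\]
The definitions are recalled in Section \ref{sec:construction}. Although there are infinitely many inequivalent polarizations, only finitely many groups $\Gamma_h^+$ occur. Dutour Sikiri\'c and Hulek \cite[Section 3.3]{DH} proved that they form exactly $87$ conjugacy classes.

Their proof, the only one known to us, has two steps. The first attaches to $h$ one of $1022$ subsets of the Coxeter--Dynkin diagram $E_{10}$, and to this subset a subgroup of the finite orthogonal group $\Orth^+(\FF_2^{10})$. In the second step these subgroups are sorted into conjugacy classes with GAP, as permutation groups on $1024$ points. The invariants used are orders and orbit lengths and, for the groups of order below $1000$, the same data for all of their subgroups. This procedure gives a number but no criterion, which suggests

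\begin{question}\label{qu:criterion}
Which invariant of $h$ decides the conjugacy class of $\Gamma_h^+$?
\end{question}

The answer, given in Theorem \ref{teo:main}, is the type of the finite root system
\[
R_h=\{r\in L\mid r^2=-2,\ (r,h)=0\}.
\]
That the type determines the class is an instance of Witt's extension theorem. For the converse we observe that, in the finite group attached to $h$, the conjugacy classes of non-central reflections correspond to the irreducible components of $R_h$ other than $A_1$. It then remains to ask

\begin{question}\label{qu:count}
Why are there $87$ types of root systems $R_h$?
\end{question}

We will see in Lemma \ref{lem:count} that this follows from the values of the partition function up to $10$. There are $31$ types with a component $D_n$ or $E_n$, and $56$ types without one.

We thus keep the first step of \cite{DH}, which we prove again in Lemma \ref{lem:reduction}, and replace the whole of the second step by three short lemmas. Besides the construction of the groups, we use only Vinberg's description of $\Orth(L)$, textbook facts on reflection groups, and Witt's theorem. The other computations of \cite{DH}, such as those of the Tits buildings, are not treated here.

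Root sublattices of $L$ were classified by Shimada \cite{Shi}, and their reductions modulo $2$ were studied by Brandhorst and Gonz\'alez-Alonso \cite{BG}. The overlap with these papers is explained in Section \ref{subsec:related}.

\section{Construction of the modular groups}\label{sec:construction}

We follow \cite[Sections 2 and 3]{GH}. Let $V=L/2L$ and write $\bar x$ for the class of $x\in L$. The space $V$ carries the quadratic form
\[
q(\bar x)=x^2/2 \bmod 2 .
\]
The associated bilinear form $(\bar x,\bar y)=(x,y)\bmod 2$ is non-degenerate since $L$ is unimodular. The isometry group $\Orth(V)$ of $q$ is the group $\Orth^+(\FF_2^{10})$ mentioned above. For a polarization $h$ we denote by
\[
\bar\Gamma_h\subset \Orth(V)
\]
the image of the stabilizer $\Orth(L,h)$ of $h$ in $\Orth(L)$.

The period lattice of Enriques surfaces is $N=U+U(2)+E_8(-2)$. Let $\cD_N$ be one of the two components of its type IV domain, and let $\Orth^+(N)\subset\Orth(N)$ be the subgroup preserving $\cD_N$. As $N$ is the orthogonal complement of $L(2)$ in the $K3$ lattice, its discriminant form is identified with $(V,q)$. The resulting map $\Orth(N)\to\Orth(V)$ is surjective by \cite[Theorem 3.6.3]{Nik}. Its kernel contains an element outside $\Orth^+(N)$, namely the reflection in a vector of square $2$ in $U$. Hence the restriction $\pi\colon\Orth^+(N)\to\Orth(V)$ is surjective too. By definition
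\[
\Gamma_h^+=\pi^{-1}(\bar\Gamma_h).
\]
It follows that $\Gamma_h^+$ and $\Gamma_{h'}^+$ are conjugate in $\Orth^+(N)$, or in $\Orth(N)$, if and only if $\bar\Gamma_h$ and $\bar\Gamma_{h'}$ are conjugate in $\Orth(V)$. This is the notion of conjugacy used in \cite{DH}, and from now on we work in $\Orth(V)$.

\section{The classification}\label{sec:proof}

\subsection{Roots and stabilizers}\label{subsec:roots}

A {\em root} is a vector $r\in L$ with $r^2=-2$. It defines the reflection $s_r(x)=x+(x,r)r$. Likewise, each $v\in V$ with $q(v)=1$ defines an element $t_v(y)=y+(y,v)v$ of $\Orth(V)$, and these elements will be called the {\em reflections} of $V$. The reduction of $s_r$ is $t_{\bar r}$. The fixed space of $t_v$ is $v^\perp$, so $t_v$ determines $v$, and we have
\begin{equation}\label{equ:conj}
g\,t_v\,g^{-1}=t_{g(v)}\qquad\text{for } g\in\Orth(V).
\end{equation}

The lattice $L$ has a $\ZZ$-basis of roots $\Delta=\{r_0,\dots,r_9\}$ with the diagram $E_{10}$:
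\[
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccccccccccc}
r_1&-&r_2&-&r_3&-&r_4&-&r_5&-&r_6&-&r_7&-&r_8&-&r_9\\
&&&&|\\
&&&&r_0
\end{array}
\]
Two different roots have product $1$ if they are joined and $0$ otherwise. We regard each subset $S\subset\Delta$ as an induced subdiagram and call its isomorphism class the {\em type} of $S$. Let $W_S\subset\Orth(L)$ be generated by the $s_r$ with $r\in S$, and let
\[
G_S=\langle\, t_{\bar r}\mid r\in S\,\rangle\subset\Orth(V)
\]
be its image. We say that $S$ is {\em admissible} if the lattice $\ZZ S$ is negative definite, that is, if all components of $S$ are of type $A_n$ $(n\ge1)$, $D_n$ $(n\ge4)$, $E_6$, $E_7$ or $E_8$. This includes the empty set.

We shall use the following classical results.

\begin{itemize}
\item[(F1)] (Vinberg \cite{Vin}, see also \cite[Chapter 27]{CS}.) The cone
\[
C=\{x\in L\otimes\RR\mid (x,r)\ge0\text{ for all } r\in\Delta\}
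\]
lies in the closure of one component $P$ of $\{x^2>0\}$. The group of isometries of $L$ preserving $P$ is $W_\Delta$, and each of its orbits in $P$ meets $C$.

\item[(F2)] (\cite[Section 5.13]{Hum}.) The stabilizer in $W_\Delta$ of a point $x\in C$ is $W_S$, where $S=\Delta\cap x^\perp$.

\item[(F3)] (\cite[Chapter VI]{Bou}, \cite[Chapter 4]{CS}.) For admissible $S$, the roots in $\ZZ S$ form a root system $R_S$ with base $S$. Its irreducible components are the orbits of $W_S$. The number of pairs $\pm r$ in a component is $n(n+1)/2$ for $A_n$, it is $n(n-1)$ for $D_n$, and it is $36$, $63$, $120$ for $E_6$, $E_7$, $E_8$. In particular, this number and the rank together determine the type of the component.

\item[(F4)] (Witt's theorem, see \cite[Theorem 7.4]{Tay}.) Suppose that a quadratic form on a finite-dimensional vector space has a non-degenerate associated bilinear form. Then every linear isomorphism between two subspaces which preserves the quadratic form extends to an isometry of the whole space. The characteristic may be $2$, and the subspaces may be degenerate.
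\end{itemize}

\begin{lemma}\label{lem:reduction}
Every polarization is equivalent under $\Orth(L)$ to a polarization $h$ with $\bar\Gamma_h=G_S$ and $R_h=R_S$ for some admissible $S$. Every admissible $S$ occurs in this way.
\end{lemma}

\begin{proof}
By (F1), after a change of sign if necessary, we can move a given polarization to some $h\in C$. The set $S=\Delta\cap h^\perp$ is admissible because $h^\perp$ is negative definite. An isometry fixing $h$ preserves $P$, so (F1) and (F2) give $\Orth(L,h)=W_S$ and hence $\bar\Gamma_h=G_S$. If $r\in R_h$, then $s_r$ lies in $W_S$ and therefore acts trivially on the torsion-free group $L/\ZZ S$. Since $s_r(r)=-r$, we get $r\in\ZZ S$. Thus $R_h=R_S$.

Now let $S$ be admissible, so that $S\ne\Delta$. Let $\omega_0,\dots,\omega_9\in C$ be the basis of $L$ dual to $\Delta$ and put $h=\sum_{r_i\notin S}\omega_i$. This is a primitive vector in $C$ with $\Delta\cap h^\perp=S$, and it remains to see that $h^2>0$. If the sum has one term, this holds because $h$ is orthogonal to a negative definite lattice of rank $9$. Otherwise it holds because $\omega_i^2\geq 0$ and linearly independent vectors in the closure of $P$ have positive product.
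\end{proof}

\subsection{Comparing the groups}\label{subsec:compare}

Since $\Delta$ is a $\ZZ$-basis of $L$, its image is a basis of $V$. Both of the following lemmas rely on this.

\begin{lemma}\label{lem:witt}
If $S$ and $S'$ have the same type, then $G_S$ and $G_{S'}$ are conjugate in $\Orth(V)$.
\end{lemma}

\begin{proof}
An isomorphism of diagrams $S\to S'$ induces a linear isomorphism between their spans in $V$. This preserves $q$, because for $T\subset\Delta$ the value $q(\sum_{r\in T}\bar r)$ is the number of vertices plus the number of edges of $T$, modulo $2$. By (F4) it extends to some $g\in\Orth(V)$, and \eqref{equ:conj} gives $gG_Sg^{-1}=G_{S'}$.
\end{proof}

\begin{lemma}\label{lem:recover}
The type of an admissible set $S$ is determined by the conjugacy class of $G_S$ in $\Orth(V)$.
\end{lemma}

\begin{proof}
For $K\subset\Orth(V)$ let $d(K)$ be the codimension of the common fixed space of $K$. If $K$ consists of reflections $t_v$, then $d(K)$ is the dimension of the span of these vectors $v$. Applying this to the generators of $G_S$ we find $d(G_S)=|S|$.

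Let $x,y\in R_S$ with $x\ne\pm y$. Then $|(x,y)|\le1$ by definiteness, so $(x-y)^2\in\{-2,-4,-6\}$. The square of a vector in $2L$ is divisible by $8$, and hence $t_{\bar x}\ne t_{\bar y}$. By \eqref{equ:conj} and (F3), the irreducible components $R$ of $R_S$ therefore give pairwise different conjugacy classes
\[
K_R=\{t_{\bar x}\mid x\in R\}
\]
of $G_S$, with
\begin{equation}\label{equ:invariants}
|K_R|=|R|/2,\qquad d(K_R)=\operatorname{rank}R .
\end{equation}
The class $K_R$ is central exactly when it has one element, that is, when $R$ is of type $A_1$.

We claim that every reflection $t_v\in G_S$ which is not central in $G_S$ lies in some $K_R$. Indeed, $t_v$ fails to commute with a generator $t_u$, where $u=\bar r$ and $r\in S$. By \eqref{equ:conj} this means that $(u,v)=1$, and then
\[
t_ut_v(u)=t_u(u+v)=v .
\]
So the element $t_ut_v\in G_S$ conjugates $t_u$ to $t_v$, which proves the claim.

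The conjugacy classes $K$ of non-central reflections in $G_S$ thus correspond bijectively to the components of $R_S$ other than $A_1$. By \eqref{equ:invariants} and (F3), the pair $(|K|,d(K))$ gives the type of the component. The number of components $A_1$ is $d(G_S)-\sum_K d(K)$. None of these data changes when $G_S$ is conjugated in $\Orth(V)$.
\end{proof}

\begin{remark}\label{rem:E7}
Central reflections need not come from $R_S$. The set $S=\{r_0,\dots,r_6\}$ has type $E_7$ and lies in the orthogonal summand $E_8(-1)$ of $L$ spanned by $r_0,\dots,r_7$. Let $x$ be a root of this summand orthogonal to $S$. The longest element of $W_S$ acts as $-s_x$ on the summand and trivially on its complement. Hence $t_{\bar x}\in G_S$, although no root of $R_S$ reduces to $\bar x$. This is why we counted the components $A_1$ by a codimension.
\end{remark}

\subsection{Enumerating diagrams}\label{subsec:count}

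Let $p(n)$ be the number of partitions of $n$:
\[
\begin{array}{c|ccccccccccc}
n&0&1&2&3&4&5&6&7&8&9&10\\ \hline
p(n)&1&1&2&3&5&7&11&15&22&30&42
\end{array}
\]
We define the {\em weight} of a union of chains $A_{n_1}+\dots+A_{n_k}$, with $k\geq 0$ and all $n_i\ge1$, to be $\sum(n_i+1)$. To place such a union inside a single chain one has to leave a gap between consecutive components. Hence it occurs in $A_{n-1}$ (with $A_0=\emptyset$) exactly when its weight is at most $n$. Completing the numbers $n_i+1$ by $1$'s to a partition of $n$, we obtain:
\begin{itemize}
\item[$(*)$] The types occurring in $A_{n-1}$ are the unions of chains of weight at most $n$. There are $p(n)$ of them, of which $p(n)-p(n-1)$ have weight $n$.
\end{itemize}

\begin{lemma}\label{lem:count}
The admissible subsets of $\Delta$ have exactly $87$ types.
\end{lemma}

\begin{proof}
Suppose first that $S$ has a branch point, that is, $r_0,r_2,r_3,r_4\in S$. The branched component is $\{r_0\}\cup\{r_a,\dots,r_b\}$ with $a\in\{1,2\}$ and $4\le b\le9$. The rest of $S$ is an arbitrary subset of the chain $\{r_i\mid b+2\le i\le9\}$, for which there are $p(9-b)$ types. The branched component is as follows, where a dash indicates that it is not admissible:
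\[
\begin{array}{c|cccccc}
b&4&5&6&7&8&9\\ \hline
a=1&D_5&E_6&E_7&E_8&-&-\\
a=2&D_4&D_5&D_6&D_7&D_8&D_9\\ \hline
p(9-b)&7&5&3&2&1&1
\end{array}
\]
Only $D_5$ appears twice. The types with $(a,b)=(2,5)$ all occur for $(a,b)=(1,4)$, where the remaining chain is longer. The number of branched types is therefore
\[
(7+5+3+2)+(7+3+2+1+1)=31 .
\]

Any other $S$ is a union of chains, and so is admissible. It omits one of $r_0$, $r_2$, $r_4$, $r_3$. We must thus count the types occurring in at least one of
\[
A_9,\qquad A_1+A_8,\qquad A_4+A_5,\qquad A_1+A_2+A_6 .
\]
These diagrams have weights $10$, $11$, $11$ and $12$, and by $(*)$ the weight does not increase on passing to a subdiagram. There are four cases.
\begin{itemize}
\item {\em Weight at most $10$.} All $p(10)=42$ types occur in $A_9$.
\item {\em Weight $11$, with a component $A_1$.} These are the types $A_1+X$ with $X$ of weight $9$. All $p(9)-p(8)=8$ of them occur in $A_1+A_8$.
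\item {\em Weight $11$, without a component $A_1$.} As $A_8$ and $A_2+A_6$ have weight less than $11$, such a type can only occur in $A_4+A_5$. It arises by writing both $5$ and $6$ as sums of integers $\ge3$. This gives the $2$ types $A_4+A_5$ and $A_4+2A_2$.
\item {\em Weight $12$.} Such a type can only occur in $A_1+A_2+A_6$, with full weight in each summand. We obtain the $p(7)-p(6)=4$ types $A_1+A_2+X$ with $X$ of weight $7$.
\end{itemize}
Hence there are $42+8+2+4=56$ unbranched types, and $31+56=87$.
\end{proof}

\subsection{Enumerating modular groups}\label{subsec:main}

We can now answer Questions \ref{qu:criterion} and \ref{qu:count}.

\begin{theorem}\label{teo:main}
For polarizations $h$ and $h'$, the groups $\Gamma_h^+$ and $\Gamma_{h'}^+$ are conjugate in $\Orth^+(N)$ if and only if the root systems $R_h$ and $R_{h'}$ are isomorphic. The groups $\Gamma_h^+$ form exactly $87$ conjugacy classes.
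\end{theorem}

\begin{proof}
By Section \ref{sec:construction} we may consider the groups $\bar\Gamma_h\subset\Orth(V)$ instead. Moving $h$ by an element of $\Orth(L)$ changes neither the conjugacy class of $\bar\Gamma_h$ nor the type of $R_h$. By Lemma \ref{lem:reduction} the pairs $(\bar\Gamma_h,R_h)$ to be considered are therefore precisely the pairs $(G_S,R_S)$ with $S$ admissible. The first assertion now follows from Lemmas \ref{lem:witt} and \ref{lem:recover}, and the second from Lemma \ref{lem:count}.
\end{proof}

\subsection{Connection with the tables of Dutour Sikiri\'c and Hulek}\label{subsec:tables}

Tables 1 and 2 of \cite{DH} contain one subset of the diagram for each class found by the computer. Our root $r_i$ has the label $8-i$ there. Table \ref{table:types} records the types of these subsets. They are pairwise different, as Theorem \ref{teo:main} predicts. The table plays no part in the proof, but it allows one to find the row of \cite{DH} belonging to a polarization from $R_h$ alone.

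\begin{table}[ht]
\centering
{\footnotesize
$\begin{array}{|r|l||r|l||r|l||r|l|}
\hline
\text{Nr}&R_h&\text{Nr}&R_h&\text{Nr}&R_h&\text{Nr}&R_h\\ \hline
1&E_8+A_1&23&E_6+A_1&45&E_6&67&A_3+A_2\\
2&E_8&24&A_6+A_2&46&D_4+A_2+A_1&68&2A_2+2A_1\\
3&D_9&25&A_6+2A_1&47&A_4+A_2+A_1&69&A_3+2A_1\\
4&E_7+A_2&26&D_5+A_2+A_1&48&A_5+A_1&70&3A_2\\
5&D_8&27&2A_4&49&A_3+2A_2+A_1&71&A_2+4A_1\\
6&E_7+A_1&28&A_6+A_2+A_1&50&D_4+A_2&72&A_4\\
7&A_9&29&D_5+A_2&51&2A_3+A_1&73&2A_2+A_1\\
8&E_6+A_3&30&D_4+A_4&52&A_4+3A_1&74&A_2+3A_1\\
9&D_7+A_1&31&A_6+A_1&53&A_4+A_2&75&A_3+A_1\\
10&A_8&32&A_5+A_3&54&A_3+A_2+2A_1&76&D_4\\
11&A_8+A_1&33&A_5+A_2+A_1&55&D_4+2A_1&77&2A_2\\
12&E_6+A_2&34&D_6&56&2A_3&78&5A_1\\
13&D_7&35&A_4+A_3+A_1&57&A_3+2A_2&79&A_2+2A_1\\
14&D_5+A_4&36&D_5+2A_1&58&A_4+2A_1&80&4A_1\\
15&E_7&37&D_4+A_3&59&A_5&81&A_3\\
16&D_6+A_2&38&A_5+A_2&60&D_5&82&A_2+A_1\\
17&A_7+A_1&39&A_5+2A_1&61&3A_2+A_1&83&3A_1\\
18&E_6+2A_1&40&A_6&62&A_3+A_2+A_1&84&A_2\\
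19&D_5+A_3&41&A_4+A_3&63&A_4+A_1&85&2A_1\\
20&A_5+A_4&42&A_4+2A_2&64&D_4+A_1&86&A_1\\
21&D_6+A_1&43&D_5+A_1&65&2A_2+3A_1&87&\emptyset\\
22&A_7&44&A_4+A_2+2A_1&66&A_3+3A_1&&\\ \hline
\end{array}$}
\caption{The root systems of the $87$ classes, numbered as in \cite{DH}.}\label{table:types}
\end{table}

\subsection{Relationship with work by Shimada and by Brandhorst and Gonz\'alez-Alonso}\label{subsec:related}

Shimada \cite{Shi} classified the negative definite root sublattices of $L$ up to isometries of $L$, using a generalized Borcherds algorithm and GAP. He too starts from the subsets of $\Delta$, and the non-empty types of Lemma \ref{lem:count} are the primitive cases in his list. His theorem implies that admissible sets of the same type are equivalent even under $\Orth(L)$, which is stronger than Lemma \ref{lem:witt}. We only need an isometry modulo $2$, and Witt's theorem supplies one without computation. A classification over $\ZZ$ also leaves open whether different types become conjugate modulo $2$. This is what Lemma \ref{lem:recover} excludes.

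Brandhorst and Gonz\'alez-Alonso, in their discussion of Nikulin's root invariant \cite[Section 3]{BG}, show that positive roots remain distinct modulo $2$ and note that the type can be read from the set of their classes. We have used the same injectivity in Lemma \ref{lem:recover}. In our situation only the group is given, and by Remark \ref{rem:E7} it can contain reflections which do not come from this set. The step which deals with this, that two non-commuting reflections are conjugate in the group they generate, is standard in Fischer's theory of $3$-transposition groups \cite{Fis}.

\begin{thebibliography}{Hum}

\bibitem[Bou]{Bou} N.~Bourbaki, {\em Groupes et alg\`ebres de Lie, Chapitres IV--VI}. Hermann, Paris, 1968.

\bibitem[BG]{BG} S.~Brandhorst, V.~Gonz\'alez-Alonso, {\em Orbits of smooth rational curves on Enriques surfaces}. arXiv:2507.07516.

\bibitem[CS]{CS} J.~H.~Conway, N.~J.~A.~Sloane, {\em Sphere packings, lattices and groups}. Third edition, Springer, New York, 1999.

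\bibitem[DH]{DH} M.~Dutour Sikiri\'c, K.~Hulek, {\em Moduli of polarized Enriques surfaces -- computational aspects}. arXiv:2302.01679.

\bibitem[Fis]{Fis} B.~Fischer, {\em Finite groups generated by $3$-transpositions. I}. Invent. Math. {\bf 13} (1971), 232--246.

\bibitem[GH]{GH} V.~Gritsenko, K.~Hulek, {\em Moduli of polarized Enriques surfaces}. In: K3 surfaces and their moduli, Progr. Math. {\bf 315}, Birkh\"auser, 2016, 55--72. arXiv:1502.02723.

\bibitem[Hum]{Hum} J.~E.~Humphreys, {\em Reflection groups and Coxeter groups}. Cambridge University Press, 1990.

\bibitem[Nik]{Nik} V.~V.~Nikulin, {\em Integral symmetric bilinear forms and some of their applications}. Math. USSR Izv. {\bf 14} (1980), 103--167.

\bibitem[Shi]{Shi} I.~Shimada, {\em Rational double points on Enriques surfaces}. arXiv:1710.01461.

\bibitem[Tay]{Tay} D.~E.~Taylor, {\em The geometry of the classical groups}. Heldermann, Berlin, 1992.

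\bibitem[Vin]{Vin} E.~B.~Vinberg, {\em Some arithmetical discrete groups in Loba\v{c}evski\u{\i} spaces}. In: Discrete subgroups of Lie groups and applications to moduli (Bombay, 1973), Oxford University Press, 1975, 323--348.

\end{thebibliography}

\end{document}
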